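# A short proof of the Hou–Ren–Song theorems on critical branching killed Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Ren and Song found the asymptotic survival probability of a critical branching Lévy process killed below zero. We give a short proof from Donsker's theorem, Gronwall's lemma and a monotonicity sandwich. It needs only finite variance of the motion, in place of a moment of order greater than $2\alpha/(\alpha-1)\ge4$. We then prove the other three theorems of their paper, also under weaker hypotheses, and compute the constant in the tail of the maximum.

## 1. Results

A particle moves as a Lévy process $\xi$, with law $\mathbf P_x$ and Lévy measure $\Pi$. At rate $\beta>0$ it is replaced by $k$ particles with probability $p_k$, and these continue independently. Particles are killed on entering $(-\infty,0]$. Under $\mathbb P_x$ we start with one particle at $x$. Let $Z_t$ be the point measure of the particles alive at time $t$, let $M_t$ be their largest position, let $M=\sup_tM_t$, and let $\zeta$ be the extinction time.

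Throughout we assume $\sum kp_k=1$, $p_1\ne1$, and:

- **(H1)** Either $\alpha\in(1,2)$ and $n^\alpha\sum_{k\ge n}p_k\to\kappa\in(0,\infty)$, or $\alpha=2$ and $\sum k^2p_k<\infty$.
- **(H2)** $\mathbf E_0\xi_1=0$ and $\sigma^2=\mathbf E_0\xi_1^2\in(0,\infty)$.

Put $\gamma=1/(\alpha-1)$ and $\psi(v)=cv^\alpha$, where $c=\beta\kappa\Gamma(2-\alpha)/(\alpha-1)$ if $\alpha<2$, and $c=\frac\beta2\sum k(k-1)p_k$ if $\alpha=2$. Put
$$\tau=\inf\{t:\xi_t\le0\},\qquad R(y)=y-\mathbf E_y\xi_\tau .$$
Let $W$ be Brownian motion with variance $\sigma^2t$. Let $X$ be the càdlàg superprocess with branching mechanism $\psi$ whose motion is $W$ stopped at $0$, and let $\mathbb N_y$ be its excursion measures. Set
$$F(y)=\mathbb N_y\big(w_1((0,\infty))\ne0\big).$$

The main theorem is the following.

**Theorem 1.** We have $F\in C^1[0,\infty)$ and $0<F'(0)<\infty$. For every $y>0$, as $t\to\infty$,
$$\text{(i)}\quad t^{\gamma}\,\mathbb P_{y\sqrt t}(\zeta>t)\to F(y),\qquad\qquad\text{(ii)}\quad t^{\gamma+1/2}\,\mathbb P_y(\zeta>t)\to F'(0)R(y).$$

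For the companion results, let $\widehat Z_t$ be obtained from $Z_t$ by dividing positions by $\sqrt t$ and masses by $t^\gamma$. Finite measures on $(0,\infty)$ carry the weak topology.

**Theorem 2.** Let $y>0$.

(i) Under $\mathbb P_{y\sqrt t}(\cdot\mid\zeta>t)$, the law of $\widehat Z_t$ converges to that of $w_1|_{(0,\infty)}$ under $\mathbb N_y(\cdot\mid w_1((0,\infty))\neq0)$.

(ii) Under $\mathbb P_y(\cdot\mid\zeta>t)$, $\widehat Z_t$ converges in law to a nonzero random measure whose law does not depend on $y$.

For maxima we assume, with $\overline\Pi(x)=\Pi((x,\infty))$,
$$x^{2\gamma+2}\,\overline\Pi(x)\to0\quad(x\to\infty).\tag{J}$$

**Theorem 3.** Assume (J). In either case of Theorem 2, $M_t/\sqrt t$ converges in law to the supremum of the support of the limiting measure. This supremum is a.s. finite.

**Theorem 4.** Assume (J), and let $M^X=\sup_{r>0}\sup\operatorname{supp}X_r|_{(0,\infty)}$. For every $y>0$, as $x\to\infty$,
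$$\text{(i)}\quad x^{2\gamma}\mathbb P_{xy}(M\ge x)\to-\log\mathbb P_{\delta_y}(M^X<1),\qquad\text{(ii)}\quad x^{2\gamma+1}\mathbb P_y(M\ge x)\to\theta_*R(y),$$
where
$$\theta_*=\left[\frac{\sigma^2(\alpha+1)}{4c}\left(\int_0^\infty\frac{ds}{\sqrt{1+s^{\alpha+1}}}\right)^{\alpha+1}\right]^{\gamma}.$$

### Previous results

Theorems 1–4 correspond to Theorems 1.1, 1.3, 1.7 and 1.5 of Hou, Ren and Song [HRS]. They assume in addition that $\mathbf E_0|\xi_1|^{r_0}<\infty$ for some $r_0>2\alpha/(\alpha-1)=2\gamma+2$, and that $r_0>2\gamma+3$ for Theorem 4(ii). Their assumption implies (J), by [S, Theorem 25.3].

Earlier, Lalley and Zheng [LZ] found the tail of $M$ for Brownian motion and offspring with a third moment. Without killing, the tail of the maximum was found in [LS, HJRS]. The moment assumptions for unkilled branching random walks were recently weakened in [Z, Le, HZ]. I know of no proof of the killed Lévy results other than that of [HRS].

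### What is new

The proof of Theorem 1 in [HRS] derives moduli of continuity in space and time from a Feynman–Kac formula and extracts subsequential limits. It identifies them through uniqueness for a PDE with infinite initial data, using the main theorem of [HJRS] to verify the initial condition. Part (ii) also needs a conditioned limit theorem, proved there by Sakhanenko's strong approximation.

We replace these steps by two observations.

1. The survival probability is sandwiched between Laplace functionals with *constant, bounded* data at slightly different times; see (11). For bounded data, convergence follows from Gronwall's lemma.
2. A fixed starting point is handled by the martingales $\xi_t$ and $\xi_t^2-\sigma^2t$ and a Taylor expansion at $0$.

The complete proof of Theorem 1 is in Sections 2–4. It uses no compactness argument, PDE or strong approximation, and it quotes nothing from fluctuation theory or from [HRS, HJRS]. Sections 5 and 6 prove the companion theorems. Theorems 1 and 2 need no extra moment assumption, and Theorems 3 and 4 need only the one-sided condition (J).

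## 2. Two integral equations

Fix $y>0$. Constants $C$ may depend on $y$ and on the model. Functions on $(0,\infty)$, including constants, are extended by $0$ to $(-\infty,0]$. We write $\|\cdot\|$ for the supremum norm and $\mathcal C$ for the bounded uniformly continuous functions on $(0,\infty)$.

Let $n\to\infty$ along an arbitrary sequence of reals, and put
$$N=n^{2\gamma},\qquad \xi^n_s=\xi_{n^2s}/n .$$
We use Donsker's theorem in the following form [K, Theorem 15.17]: started from the same point, $\xi^n$ and $W$ can be coupled so that $\sup_{s\le r}|\xi^n_s-W_s|\to0$ in probability for every $r$.

Let $Q^n_r$ and $Q_r$ be the semigroups of $\xi^n$ and $W$ killed on entering $(-\infty,0]$. For bounded $g$, the function $Q_rg$ is the Gaussian convolution of the odd extension of $g$. Hence $Q_rg(0)=0$ and
$$\|(Q_rg)'\|\le \frac{C\|g\|}{\sqrt r},\qquad\|(Q_rg)''\|\le\frac{C\|g\|}r,\qquad(Q_rg)'(0)=\sqrt{\frac2\pi}\int_0^\infty\frac{ze^{-z^2/(2\sigma^2r)}}{(\sigma^2r)^{3/2}}\,g(z)\,dz.\tag1$$

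### The superprocess

For bounded Borel $f\ge0$ on $(0,\infty)$, the defining properties of $X$ and $\mathbb N_x$ [Li, Chapters 2 and 8] say that
$$U_rf(x):=-\log\mathbb E_{\delta_x}e^{-\langle f,X_r\rangle}=\mathbb N_x\big(1-e^{-\langle f,w_r\rangle}\big)$$
satisfies $U_{r+s}=U_rU_s$ and
$$U_rf=Q_rf-\int_0^rQ_{r-s}\psi(U_sf)\,ds.\tag2$$
In particular $0\le U_rf\le\|f\|$, and $U_1\lambda\uparrow F$ as the constant $\lambda\uparrow\infty$. By (1) we may differentiate under the integral. So $U_rf\in C^1[0,\infty)$ for $r>0$, with
$$(U_rf)'=(Q_rf)'-\int_0^r\big(Q_{r-s}\psi(U_sf)\big)'\,ds.\tag3$$
This derivative is bounded in terms of $r$ and $\|f\|$. In particular $U_rf\in\mathcal C$.

### The particle system

With $\bar p_k=\sum_{j>k}p_j$, put
$$\phi(v)=\beta\Big(\sum_kp_k(1-v)^k-1+v\Big)=\beta v\sum_k\bar p_k\big(1-(1-v)^k\big),\qquad0\le v\le1.$$
The second form shows that $\phi$ is increasing and positive on $(0,1]$. It also gives $\phi(v)\sim cv^\alpha$ as $v\downarrow0$. For $\alpha=2$ this is dominated convergence. For $\alpha<2$ it is a Riemann sum for $\int_0^\infty z^{-\alpha}(1-e^{-z})\,dz=\Gamma(2-\alpha)/(\alpha-1)$. Thus
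$$\phi_n(v):=n^2N\phi(v/N)\to\psi(v)\quad\text{locally uniformly.}$$

We recall the usual first-branching identity. Let $v(s,z)$ be the probability that the population started from $z$ at time $s$ contains a "successful" particle, in a sense specified at each use. Let $T$ be the exit time of $(s,\xi_s)$ from a region in which particles neither succeed nor meet the killing barrier, and suppose that $T$ has bounded mean. Then
$$v(0,z)=\mathbf E_z\Big[v(T,\xi_T)-\int_0^T\phi(v(s,\xi_s))\,ds\Big].\tag4$$
Indeed, consider the operators $H_\lambda h=\mathbf E[e^{-\lambda T}h(T,\xi_T)]$ and $G_\lambda h=\mathbf E\int_0^Te^{-\lambda s}h(s,\xi_s)\,ds$ of the space-time process. Conditioning on the first branching gives $v=H_\beta v+G_\beta(\beta v-\phi(v))$. Now apply $I+\beta G_0$. By the Markov property, this turns $H_\beta$ into $H_0$ and $G_\beta$ into $G_0$, which gives (4).

In particular, the probability $q(t)$ that the *unkilled* population survives to time $t$ satisfies $q'=-\phi(q)$. Since $\phi(v)/v^\alpha$ is bounded below on $(0,1]$, the derivative of $q^{1-\alpha}$ is bounded below by a positive constant. Hence, for some $B<\infty$,
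$$q(t)\le Bt^{-\gamma}.\tag5$$

Given $0\le f\le N$, mark each particle alive at time $n^2r$ independently, with probability $f(z/n)/N$ if it is at $z$. Define
$$V^n_rf(x)=N\,\mathbb P_{nx}(\text{some particle is marked}).$$
This is increasing in $f$. Taking $T=\tau\wedge n^2r$ in (4) gives
$$V^n_rf=Q^n_rf-\int_0^rQ^n_{r-s}\phi_n(V^n_sf)\,ds.\tag6$$

## 3. The killed motion

For random walks, the conclusions of this section are classical; see [DW]. Deriving them from the invariance principle and martingales is the idea of the universality method of [DSW]. The versions we need have short direct proofs.

**Lemma 5.** For $t>0$,
$$\mathbf P_y(\tau>t)\le Ct^{-1/2},\qquad\mathbf E_y[\xi_t^2;\tau>t]\le y^2+C\sqrt t .$$
Moreover $\mathbf E_y[\xi_t;\tau>t]\uparrow R(y)<\infty$ as $t\to\infty$.

*Proof.* By the central limit theorem we can choose $h$ with $a:=\mathbf E_0(\xi_h-y)^+>0$. Under $\mathbf P_0$, let $L_k=\max_{0\le j\le k}(-\xi_{jh})$, and let $Y$ be an independent copy of $\xi_h$. Splitting off the first step gives Lindley's recursion
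$$L_{k+1}\overset d=(L_k-Y)^+=L_k-Y+(Y-L_k)^+ .$$
Therefore
$$\mathbf E_0L_{k+1}-\mathbf E_0L_k\ge a\,\mathbf P_0(L_k<y)\ge a\,\mathbf P_y(\tau>kh).$$
Summing over $k<m$ and using Doob's inequality,
$$am\,\mathbf P_y(\tau>mh)\le\mathbf E_0L_m\le2\sigma\sqrt{mh}.$$
This proves the first bound. Optional stopping then gives
$$\mathbf E_y[\xi_t^2;\tau>t]\le\mathbf E_y\xi_{t\wedge\tau}^2=y^2+\sigma^2\mathbf E_y(t\wedge\tau)\le y^2+C\sqrt t,$$
and also $\mathbf E_y[\xi_t;\tau>t]=y-\mathbf E_y[\xi_\tau;\tau\le t]\uparrow R(y)$. The limit is finite by Cauchy–Schwarz and the two bounds. ∎

In scaled form, the first bound says that for every bounded $g$,
$$n\,|Q^n_rg(y/n)|\le C\|g\|\,r^{-1/2}.\tag7$$

**Lemma 6.** If $g\in\mathcal C$, $\|g_n-g\|\to0$ and $r>0$, then
$$\|Q^n_rg_n-Q_rg\|\to0,\qquad n\,Q^n_rg_n(y/n)\to R(y)\,(Q_rg)'(0).\tag8$$

*Proof.* By contractivity and (7), we may take $g_n=g$.

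Couple $\xi^n$ and $W$ from $0$. On the event $\{\sup_{s\le r}|\xi^n_s-W_s|<\delta\}$, the paths $x+\xi^n$ and $x+W$ both survive to time $r$ or are both killed, unless $|x+\min_{s\le r}W_s|\le\delta$. So, with $\omega_g$ the modulus of continuity of $g$,
$$\limsup_n\|Q^n_rg-Q_rg\|\le\omega_g(\delta)+\|g\|\sup_x\mathbf P\Big(\big|x+\min_{s\le r}W_s\big|\le\delta\Big).$$
The right side tends to $0$ with $\delta$, because the minimum has a bounded density. This proves the first limit.

For the second, let $0<\varepsilon<r/2$ and $h=Q_{r-\varepsilon}g$. By the semigroup property, (7) and the first limit,
$$n\,Q^n_rg(y/n)=n\,Q^n_\varepsilon h(y/n)+o(1)=n\,\mathbf E_y\big[h(\xi_{\varepsilon n^2}/n);\tau>\varepsilon n^2\big]+o(1).$$
By (1), $|h(x)-h'(0)x|\le Ax^2$ for all $x>0$, with $A$ independent of $\varepsilon$. By Lemma 5, the linear term contributes $h'(0)R(y)+o(1)$, and the error is at most $A(y^2/n+C\sqrt\varepsilon)$. Hence
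$$\limsup_n\big|n\,Q^n_rg(y/n)-R(y)(Q_{r-\varepsilon}g)'(0)\big|\le AC\sqrt\varepsilon .$$
Let $\varepsilon\downarrow0$. ∎

## 4. Proof of Theorem 1

We first pass from the linear to the nonlinear equation. The proof of (9) below is the standard Gronwall argument for particle approximations of superprocesses; compare [Li, Chapter 4].

**Lemma 7.** If $f\in\mathcal C$, $0\le f_n\le N$, $\|f_n-f\|\to0$ and $r>0$, then
$$\|V^n_rf_n-U_rf\|\to0,\tag9$$
$$n\,V^n_rf_n(y/n)\to R(y)\,(U_rf)'(0).\tag{10}$$

*Proof.* For large $n$, all the functions $V^n_sf_n$ and $U_sf$ take values in $[0,\Lambda]$, where $\Lambda=\|f\|+1$. Put $d_n(r)=\|V^n_rf_n-U_rf\|$. Subtracting (2) from (6) gives
$$d_n(r)\le\|Q^n_rf_n-Q_rf\|+\int_0^r\big\|(Q^n_{r-s}-Q_{r-s})\psi(U_sf)\big\|\,ds+r\sup_{[0,\Lambda]}|\phi_n-\psi|+\psi'(\Lambda)\int_0^rd_n(s)\,ds.$$
Since $\psi(U_sf)\in\mathcal C$, the first two terms tend to $0$ by Lemma 6 and bounded convergence. So does the third. By Fatou's lemma, the bounded function $d=\limsup_nd_n$ satisfies $d(r)\le\psi'(\Lambda)\int_0^rd(s)\,ds$. Thus $d=0$, which is (9).

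Next, evaluate (6) at $y/n$ and multiply by $n$. By (7), the integrand is at most $C(r-s)^{-1/2}$. By (9), $\phi_n(V^n_sf_n)\to\psi(U_sf)$ uniformly, so (8) applies to it for each $s<r$. Dominated convergence and (3) give (10). ∎

**Regularity of $F$.** For every constant $\lambda$, (5) gives $V^n_{1/2}\lambda\le Nq(n^2/2)\le2^\gamma B$. By (9), $U_{1/2}\lambda\le2^\gamma B$. So $U_{1/2}\lambda$ increases to a bounded function $f_\infty$ as $\lambda\uparrow\infty$, and
$$F=\lim_\lambda U_{1/2}(U_{1/2}\lambda)=U_{1/2}f_\infty\in C^1[0,\infty).$$
Dominated convergence in (3), with $r=1/2$ and $f=U_{1/2}\lambda$, gives $(U_1\lambda)'(0)\to F'(0)$. This limit is increasing, because $U_1\lambda$ increases with $\lambda$ and vanishes at $0$. For small $\lambda$, (2) and (3) give
$$U_1\lambda(y)\ge\lambda Q_11(y)-c\lambda^\alpha>0,\qquad(U_1\lambda)'(0)\ge\lambda(Q_11)'(0)-C\lambda^\alpha>0.$$
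Thus $F(y)>0$ and $F'(0)>0$.

**The sandwich.** Let $\lambda>0$ and $\rho>1$, and put $\lambda_\rho=B(\rho^2-1)^{-\gamma}$. For large $n$ and all $x>0$,
$$V^n_1\lambda(x)\le N\,\mathbb P_{nx}(\zeta>n^2),\qquad N\,\mathbb P_{nx}(\zeta>\rho^2n^2)\le V^n_1\lambda_\rho(x).\tag{11}$$
The first inequality holds because a marked particle is alive. For the second, mark a particle at time $n^2$ if it has a living descendant at time $\rho^2n^2$. These marks are conditionally independent, and by (5) each has probability at most $\lambda_\rho/N$.

Use the first inequality with $t=n^2$ and the second with $t=\rho^2n^2$. Taking $nx=y\sqrt t$ and applying (9),
$$U_1\lambda(y)\le\liminf_{t\to\infty}t^\gamma\mathbb P_{y\sqrt t}(\zeta>t)\le\limsup_{t\to\infty}t^\gamma\mathbb P_{y\sqrt t}(\zeta>t)\le\rho^{2\gamma}F(\rho y).$$
Taking $nx=y$ and applying (10),
$$R(y)(U_1\lambda)'(0)\le\liminf_{t\to\infty}t^{\gamma+1/2}\mathbb P_y(\zeta>t)\le\limsup_{t\to\infty}t^{\gamma+1/2}\mathbb P_y(\zeta>t)\le\rho^{2\gamma+1}R(y)F'(0).$$
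Let $\lambda\uparrow\infty$ and $\rho\downarrow1$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $t=n^2$ and $F_n(x)=N\mathbb P_{nx}(\zeta>t)$. For $0\le f\in\mathcal C$, put $f_n=N(1-e^{-f/N})$, so that $\|f_n-f\|\to0$. The definition of $V_1^n$ and the first-moment formula for a critical process give
$$\mathbb E_{nx}\big[1-e^{-\langle f,\widehat Z_t\rangle}\,\big|\,\zeta>t\big]=\frac{V^n_1f_n(x)}{F_n(x)},\qquad\mathbb E_{nx}\big[\langle f,\widehat Z_t\rangle\,\big|\,\zeta>t\big]=\frac{Q^n_1f(x)}{F_n(x)}.$$
Take $x=y$ in case (i) and $x=y/n$ in case (ii).

By Lemma 6, (1) and Theorem 1, the mean measures converge weakly to a finite measure on $(0,\infty)$. By Prokhorov's theorem and Markov's inequality, the conditional laws of $\widehat Z_t$ are therefore tight. By Lemma 7, every limit point $\eta$ satisfies
$$\mathbb E\big[1-e^{-\langle f,\eta\rangle}\big]=\frac{U_1f(y)}{F(y)}\ \text{ in case (i)},\qquad\mathbb E\big[1-e^{-\langle f,\eta\rangle}\big]=\frac{(U_1f)'(0)}{F'(0)}\ \text{ in case (ii)}.\tag{12}$$
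These functionals determine the law of $\eta$. The first is that of the stated conditional law under $\mathbb N_y$, and the second does not involve $y$. Taking $f=\lambda\uparrow\infty$ shows that $\eta\ne0$ a.s. ∎

## 6. The maximum

Assume (J). Since also $x^2\overline\Pi(x)\le\sigma^2$, we have $\overline\Pi(x)\le Cx^{-2\gamma-2}$ for all $x>0$.

Let $u(x,t)$ be the probability that the unkilled population started at $0$ has a particle above $x$ at some time $\le t$, and let $u(x)=u(x,\infty)$. We bound these by a recursion over scales, similar in spirit to the one-arm recursion of [KN].

**Lemma 8.** For all $x,t>0$, we have $u(x)\le Cx^{-2\gamma}$ and $u(x,t)\le Ctx^{-2\gamma-2}$.

*Proof.* Call a particle successful if it exceeds $3x$ by time $t$. Apply (4) with $T=t\wedge\inf\{s:\xi_s\ge x\}$ and drop the integral.

By Kolmogorov's inequality, $\xi$ reaches $[x,\infty)$ by time $t$ with probability at most $\sigma^2t/x^2$. If it lands in $[x,2x]$, the remaining success probability is at most $u(x)$. Otherwise it has made a jump larger than $x$. Hence
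$$u(3x,t)\le\sigma^2tx^{-2}u(x)+t\,\overline\Pi(x).\tag{13}$$
Also $u(3x)\le u(3x,t)+q(t)$. Choosing $t=3^{-2\gamma}x^2/(2\sigma^2)$ and using (5),
$$(3x)^{2\gamma}u(3x)\le\tfrac12x^{2\gamma}u(x)+C.$$
Since $x^{2\gamma}u(x)\le1$ for $x\le1$, iteration proves the first bound. Substituting it into (13) proves the second. ∎

### Proof of Theorem 3

Write $\mathbb P^t$ for either conditional law, $\eta$ for the limit in Theorem 2, and $m=\sup\operatorname{supp}\eta$. Let $z>0$. The set $\{\mu:\mu((z,\infty))>0\}$ is weakly open, so
$$\liminf_t\mathbb P^t(M_t>z\sqrt t)\ge\mathbb P(m>z).\tag{14}$$

For the upper bound, let $0<\delta<1$, $\rho^2=1+\delta$ and $t=\rho^2n^2$. By (5) and Lemma 8,
$$N\,\mathbb P_{nx}(M_{\delta n^2}>nz)\le g(x):=\min\Big\{B\delta^{-\gamma},\ C\delta\big((z-x)^+\big)^{-2\gamma-2}\Big\},$$
and $g\in\mathcal C$. As in (11), $N\mathbb P_{nx}(M_t>z\sqrt t)\le V_1^ng(x)$. By Lemma 7 and Theorem 1, $\limsup_t\mathbb P^t(M_t>z\sqrt t)$ is at most
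$$\rho^{2\gamma}\frac{U_1g(\rho y)}{F(y)}\ \text{ in case (i)},\qquad\rho^{2\gamma+1}\frac{(U_1g)'(0)}{F'(0)}\ \text{ in case (ii)}.$$
Since $U_{1/2}g\le2^\gamma B$, (3) bounds the Lipschitz constant of $U_1g$ independently of $g$. So in both cases (12) gives
$$\limsup_t\mathbb P^t(M_t>z\sqrt t)\le\mathbb E\big[1-e^{-\langle g,\eta\rangle}\big]+C\delta,$$
with $C$ independent of $z$ and $\delta$.

Letting $z\to\infty$ and then $\delta\to0$, and using (14), shows that $m<\infty$ a.s. For fixed $z$, $\langle g,\eta\rangle\to0$ on $\{m<z\}$ as $\delta\to0$. So the upper limit is at most $\mathbb P(m\ge z)$. Together with (14), this proves the theorem. ∎

### Proof of Theorem 4

As in [LS, HRS], the limit is identified through an ODE. Let $k_\theta$ solve
$$\tfrac{\sigma^2}2k''=\psi(k),\qquad k(0)=0,\qquad k'(0)=\theta\ge0.\tag{15}$$
Then $k_0=0$. For $\theta>0$, multiplying by $k'$ and integrating gives
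$$\int_0^{k_\theta(x)}\Big(\theta^2+\frac{4c\,v^{\alpha+1}}{\sigma^2(\alpha+1)}\Big)^{-1/2}dv=x .$$
So $k_\theta(x)$ is continuous and increasing in $\theta$, and $k_\theta$ blows up at the point $(\theta_*/\theta)^{(\alpha-1)/(\alpha+1)}$. In particular, $k_{\theta_*}$ is the only solution that blows up at $1$.

Put $K_n(x)=N\mathbb P_{nx}(M\ge n)$. It is at most $N$, and it is nondecreasing in $x$, by translating all particles. By Lemma 8, $K_n(x)\le C(1-x)^{-2\gamma}$ for $x<1$.

**Step 1: exit estimates.** Let $0<x<b<1$. Let $\mathbf P^n_x$ be the law of $\xi^n$ started at $x$, and let $T$ be its exit time from $(0,b)$. By (4),
$$K_n(x)=\mathbf E^n_x\Big[K_n(\xi^n_T)-\int_0^T\phi_n(K_n(\xi^n_s))\,ds\Big].\tag{16}$$
Here $T$ has geometric tails. Indeed, the central limit theorem gives $a<1$ such that $\mathbf P^n_0(|\xi^n_1|<1)\le a$ for large $n$, and hence $\mathbf P^n_x(T>j+1)\le a^jQ^n_11(x)$ for integers $j\ge0$. So the exit times are uniformly integrable. With (7), this also gives
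$$\mathbf E^n_{y/n}T\le C/n,\qquad\text{with }C\text{ independent of }b.\tag{17}$$
An overshoot larger than $\varepsilon$ requires a jump of $\xi$ larger than $\varepsilon n$. By the compensation formula, (J) and (H2),
$$\mathbf E^n_x\big[N+\xi^n_T;\ \xi^n_T>b+\varepsilon\big]\le\mathbf E^n_x[T]\;n^2\int_{(\varepsilon n,\infty)}\Big(N+1+\frac zn\Big)\Pi(dz)=o\big(\mathbf E^n_xT\big).\tag{18}$$
A similar overshoot bound is used in [HZ].

**Step 2: $K_n\to k_{\theta_*}$ on $(0,1)$.** By Helly's theorem, every subsequence has a further subsequence along which $K_n$ converges pointwise on $(0,1)$ to a nondecreasing function $K$. Let $b$ be a continuity point of $K$.

By Donsker's theorem, monotonicity and (18), $\mathbf E_x^nK_n(\xi^n_T)\to K(b)x/b$. In the coupling, $T$ converges to the Brownian exit time $T^W$, and $W$ spends no time at the countably many discontinuities of $K$. The integrand in (16) is bounded and $T$ is uniformly integrable, so
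$$K(x)=K(b)\frac xb-\mathbf E_x\int_0^{T^W}\psi(K(W_s))\,ds=K(b)\frac xb-\frac2{\sigma^2b}\int_0^b(x\wedge z)\big(b-(x\vee z)\big)\psi(K(z))\,dz.$$
Thus $K$ is continuous on $(0,b)$, hence $C^2$, and it solves (15) for some $\theta$. Letting $b\uparrow1$, it solves (15) on $[0,1)$.

For any $\lambda,r>0$ we have $K_n\ge V^n_r(\lambda1_{(1,\infty)})$. So (6) and Donsker's theorem give
$$K(x)\ge\lambda\,Q_r1_{(1,\infty)}(x)-r\psi(\lambda).\tag{19}$$
Letting $x\uparrow1$ and then $r\downarrow0$ gives $K(1-)\ge\lambda/2$. Hence $K$ blows up at $1$, and $K=k_{\theta_*}$.

**Step 3: proof of (ii).** By optional stopping,
$$n\,\mathbf E^n_{y/n}(\xi^n_T)^+=y-\mathbf E_y\big[\xi_\tau;\ \xi_s<bn\text{ for all }s<\tau\big]\to R(y).$$
On $\{b\le\xi^n_T\le b+\varepsilon\}$, the ratio $K_n(\xi^n_T)/\xi^n_T$ lies between $K_n(b)/(b+\varepsilon)$ and $K_n(b+\varepsilon)/b$. So for $b+\varepsilon<1$, (16)–(18) give
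$$R(y)\frac{K(b)}{b+\varepsilon}-C\psi(K(b))\le\liminf_nnK_n(y/n)\le\limsup_nnK_n(y/n)\le R(y)\frac{K(b+\varepsilon)}b.$$
Let $\varepsilon\downarrow0$ and then $b\downarrow0$. Both bounds tend to $R(y)K'(0)=\theta_*R(y)$, which proves (ii).

**Step 4: proof of (i).** For $y\ge1$ both sides of (i) are infinite, since $M\ge M_0$ and, by right-continuity, $M^X\ge y$. For $y<1$ it remains to express $k_{\theta_*}(y)$ in terms of $X$. We follow Iscoe's method [I].

The standard occupation-time formula [Li, Chapter 5] states that, for bounded Borel $g\ge0$ on $(0,\infty)$, the function $h_r(x)=-\log\mathbb E_{\delta_x}\exp(-\int_0^r\langle g,X_s\rangle ds)$ satisfies
$$h_r+\int_0^rQ_s\psi(h_{r-s})\,ds=\int_0^rQ_sg\,ds.$$
Take $g(z)=\lambda e^{-z}1_{\{z>b\}}$, with $y<b<1$, and let $r\to\infty$. By monotone convergence, the limit $h^\lambda$ satisfies
$$h^\lambda(x)+\frac2{\sigma^2}\int_0^\infty(x\wedge z)\,\psi(h^\lambda(z))\,dz=\frac2{\sigma^2}\int_0^\infty(x\wedge z)\,g(z)\,dz<\infty .$$
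Hence $h^\lambda=k_{\theta(\lambda)}$ on $[0,b]$ for some $\theta(\lambda)$.

By right-continuity of $X$, as $\lambda\uparrow\infty$ we have $h^\lambda(x)\uparrow H(x):=-\log\mathbb P_{\delta_x}(M^X\le b)$. Also $H\ge U_r(\lambda1_{(b,\infty)})$ for all $\lambda$ and $r$. So (2) gives $H(b)=\infty$, by the argument used with (19). Therefore $\theta(\lambda)$ increases to the slope $\theta_b$ whose solution blows up at $b$, and
$$-\log\mathbb P_{\delta_y}(M^X\le b)=k_{\theta_b}(y).$$
As $b\uparrow1$ we have $\theta_b\to\theta_*$, so $-\log\mathbb P_{\delta_y}(M^X<1)=k_{\theta_*}(y)$. With Step 2, this proves (i). ∎
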